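\documentclass[preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\oR}{\omega_{\rm R}}
\newcommand{\rr}{\bm r}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Nonlinear stability and disintegration barrier of the domain wall of relative phase in coherently coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the nonlinear dynamics of an infinite planar domain wall of relative phase in the Rabi-coupled Gross-Pitaevskii equations, for every intercomponent coupling $|g_{12}|<g$. We prove that, in two and three dimensions, the wall is stable for all time below the critical Rabi frequency and nonlinearly unstable above it. The energy barrier that protects the wall depends on the dimension. In two dimensions it closes linearly at the critical frequency, and we obtain the exact slope. In three dimensions it stays bounded away from zero and then drops discontinuously, so that the wall is stable even at the critical point. Both effects come from the total phase outside the wall, which gives the soft mode a stiffness proportional to the modulus of the transverse wave number.
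\end{abstract}

\maketitle

\section{Introduction}

A planar soliton in a superfluid is often destroyed by the growth of transverse ripples, the snake instability \cite{KL}. The Bogoliubov-de Gennes (BdG) equation tells us when infinitesimal ripples grow. It does not tell us whether a soliton without growing modes survives a finite disturbance, or how much energy is needed to destroy it. These questions matter most when the soliton is only metastable.

The domain wall of relative phase in Rabi-coupled two-component Bose-Einstein condensates (BECs) is such an object. Son and Stephanov \cite{SS} pointed out that it can burst by nucleating a hole, and estimated the decay exponents for weak Rabi coupling. They also found its limit of metastability when the total density is frozen. The exact profile is known as the Josephson vortex \cite{KK}, and finite pieces of the wall bind vortices into molecules \cite{Ty,EN}.

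The limit of stability was studied further by Usui and Takeuchi \cite{UT}, and through the inertial mass of moving walls in Refs.~\cite{Qu,SB}. Ihara and Kasamatsu \cite{IK} computed the phase diagram for all miscible couplings. Their BdG analysis and simulations showed that the energetically unstable wall snakes and disintegrates. Gallem\'i \textit{et al.} \cite{Ga} reached similar conclusions and expanded the spectrum near threshold in the incompressible regime. In these works the dynamical stability of the wall is established at the linear level or by simulation. Nonlinear stability theorems are available for the density walls of immiscible condensates, which are one-dimensional energy minimizers \cite{Al,CPP}.

Here we prove that the boundary of the phase diagram of Ref.~\cite{IK} separates stability for all time from nonlinear instability, in the whole plane and in the whole space. We also determine how the barrier against disintegration disappears at this boundary: continuously in two dimensions (2D), and by a jump in three dimensions (3D). The position of the boundary follows from a short computation of the second variation. Our results concern what happens beyond that order.

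Section~\ref{form} defines the model and states the results. In Sec.~\ref{energy} we bound the energy of an arbitrary small deformation of the wall. Section~\ref{dyn} applies this bound to the dynamics and the barrier, and treats the unstable side. We conclude in Sec.~\ref{concl}.

\section{Formulation}\label{form}

We use the dimensionless Gross-Pitaevskii (GP) equations of Ref.~\cite{IK},
\begin{equation}
i\partial_t\psi_j=-\nabla^2\psi_j+\big(|\psi_j|^2+\gamma|\psi_{3-j}|^2-1-\gamma+\oR\big)\psi_j-\oR\psi_{3-j},
\end{equation}
with $-1<\gamma=g_{12}/g<1$ and $0<\oR<(1+\gamma)/4$. The position is $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, with $d=2$ or $3$. Put $\psi_{1,2}=u\pm iv$ and $U=(u,v)\in\mathbb C^2$. Measuring length in units of $(2\oR)^{-1/2}$ and time in units of $(2\oR)^{-1}$, we have
\begin{equation}\label{GP}
i\partial_tU=-\nabla^2U+\frac{\partial W}{\partial\bar U},\qquad
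W=|v|^2+a(\rho-1)^2+\frac b4m^2 .
\end{equation}
Here $\rho=(|\psi_1|^2+|\psi_2|^2)/2$ is the mean density, $m=(|\psi_1|^2-|\psi_2|^2)/2$ is the magnetization, and
\[
a=\frac{1+\gamma}{4\oR}>1,\qquad b=\frac{1-\gamma}{\oR}.
\]
With $T=\tanh x$ and $S=\operatorname{sech}x$, the wall and its tension are
\begin{equation}
U_0=(T,AS),\qquad A^2=1-\frac1a,\qquad E_0=4-\frac4{3a}.
\end{equation}
We define $\lambda>1$, the critical frequency $\omega_c$ and the distance $\epsilon$ from it by
\begin{equation}\label{lam}
\lambda(\lambda+1)=2+\frac ba=\frac{2(3-\gamma)}{1+\gamma},\qquad
\omega_c=\frac{1-\gamma}{\lambda(\lambda+2)},\qquad \epsilon=\frac{\omega_c}{\oR}-1 .
\end{equation}
At $\oR=\omega_c$ one has $A^2=1/\lambda$. For $\gamma=0$ we get $\omega_c=1/8$, while the numerical value in Ref.~\cite{SB} corresponds to $0.124$. For $\gamma\to1$ we recover the value $(1-\gamma)/3$ of Ref.~\cite{SS}.

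We consider fields $U=U_0+w$ with $w\in H^1(\mathbb R^d)$. The excess energies of a slice $y=\text{const}$ and of the whole field are
\begin{equation}
e(y)=\int\big(|\partial_xU|^2+W\big)dx-E_0,\qquad \E(U)=\|\nabla_yU\|_2^2+\int e\,dy .
\end{equation}
Since $U_0$ is stationary, $\E=\|\nabla w\|_2^2+\int\mathcal W$, where $c|w|^4-C|w|^2\le\mathcal W\le C(|w|^2+|w|^4)$. The equation for $w$ is cubic with smooth bounded coefficients, so the standard $H^1$ theory \cite{Caz} gives local solutions that conserve $\E$. They are global, because $\frac d{dt}\|w\|_2^2\le C(\|w\|_2^2+\|w\|_4^4)\le C(|\E|+\|w\|_2^2)$.

A stable wall may still drift and change its phase, differently at different $y$. We therefore use the matrix $\Gamma(U)=UU^\dagger/|U|$, which is phase invariant and Lipschitz in $U$, and set
\begin{align}
D(y)&=\min\Big\{1,\ \inf_X\big\|\Gamma(U(\cdot,y))-\Gamma(U_0(\cdot-X))\big\|_{L^2_x}\Big\},\\
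\G(U)&=\|\nabla_yU\|_2^2+\int\big(|e|+D^4\big)dy,\qquad \mathcal N(U)=\G(U)+|\epsilon|\,\|D\|_2^2 .
\end{align}
Clearly $|D_U-D_V|\le C\|U-V\|_{L^2_x}$ and $|\nabla D|\le C\|\nabla_yU\|_{L_x^2}$. The quantities $\G$ and $\|D\|_2^2$ are continuous on $H^1$, and are $O(\|w\|_{H^1}^2)$ for small $w$.

The disintegration barrier is
\begin{equation}
B_d=\inf_{\rm paths}\ \max\E ,
\end{equation}
taken over continuous paths in $U_0+H^1$ from $U_0$ to a field with $\E<0$. Such paths exist for every $\oR$. Indeed, a slice with $v=0$ and $|u|=1$, whose phase turns uniformly by $\pi$ over $|x|<2$, has energy $\pi^2/4<E_0$. Put it in place of the wall for $|y|<L$, and interpolate linearly over a shell of unit width. Then $\E\le-cL^{d-1}+CL^{d-2}<0$ for large $L$.

Finally, let $I_n=\int S^ndx$ and $[f]=\||\nabla_y|^{1/2}f\|_2$. Let $Q$ be the ground state of the modified Benjamin-Ono equation, $|\partial_y|Q+Q=Q^3$ on $\mathbb R$. It satisfies $[Q]^2=\|Q\|_2^2=\|Q\|_4^4/2$ and gives the sharp inequality \cite{We,FL}
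\begin{equation}\label{GN}
\|f\|_4^4\le2\|Q\|_2^{-2}\,[f]^2\,\|f\|_2^2\qquad(f\in H^{1/2}(\mathbb R)).
\end{equation}

\medskip\noindent\textbf{Theorem.} \textit{Fix $\gamma\in(-1,1)$ and $\omega_0\in(0,\omega_c)$. There are $c,C>0$, depending only on $\gamma$ and $\omega_0$, such that the following statements hold.}

(i) \textit{Let $d=3$, $\omega_0\le\oR\le\omega_c$ and $\|w(0)\|_{H^1}^2\le c$; or let $d=2$, $\omega_0\le\oR<\omega_c$ and $\|w(0)\|_{H^1}^2\le c\epsilon$. Then}
\[
\mathcal N(U(t))\le C\,\E(U(0))\qquad\text{\textit{for all} } t\in\mathbb R .
\]

(ii) \textit{For $\omega_0\le\oR\le\omega_c$ we have $c\le B_3\le C$ and $B_2\ge c\epsilon$. The barrier $B_2$ vanishes at $\omega_c$, and}
\begin{equation}\label{slope}
B_2=\left(\frac{I_\lambda^2\,I_{2\lambda}\,\|Q\|_2^2}{2\Lambda_c}+o(1)\right)\epsilon\qquad(\oR\uparrow\omega_c),
\end{equation}
\textit{where $\Lambda_c>0$ is given by Eq.~\eqref{Lam}.}

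(iii) \textit{Let $\omega_c<\oR<(1+\gamma)/4$ and $d=2$ or $3$. Then $B_d=0$. There is $c'>0$, depending on $\oR$, such that some solutions with arbitrarily small $\|w(0)\|_{H^1}$ reach $\mathcal N(U(t))\ge c'$.}

\medskip
Until Sec.~\ref{unst} we assume $\omega_0\le\oR\le\omega_c$. All constants are uniform on this interval.

\section{Energy of a deformed domain wall of relative phase}\label{energy}

\subsection{Exact solution and its soft mode}

Where $\psi_1\psi_2\neq0$ we write
\[
\psi_{1,2}=\sqrt{\rho\pm m}\;e^{i(\theta\pm\phi)},\qquad N=|\psi_1\psi_2|,\qquad \rr=\sqrt N(\cos\phi,\sin\phi),
\]
so that $\rho=\sqrt{N^2+m^2}$. The triple $q=(\rr,m)$ is a smooth local coordinate for $\Gamma(U)$. The wall is $q_0=(\rr_0,0)$, with $\rr_0=(T,AS)$, $N_0=1-S^2/a$ and $\phi_0'=-AS/N_0$. Direct substitution gives
\begin{equation}\label{kin}
|\nabla U|^2=\frac{4N|\nabla\rr|^2+|\nabla m|^2}{4\rho}+\rho|\bm\nu|^2,\qquad
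\bm\nu=\nabla\theta+\frac m\rho\nabla\phi .
\end{equation}
As in Ref.~\cite{SS}, the total phase enters only through the velocity $\bm\nu$. On a slice, $e=F[q]-E_0+\int\rho\nu_x^2dx$, where
\begin{equation}
F[q]=\int\Big[\frac{4N|\rr'|^2+m'^2}{4\rho}+\frac{\rho-N}2+r_2^2+a(\rho-1)^2+\frac b4m^2\Big]dx .
\end{equation}
This functional is even in $m$. Its quadratic part at $q_0$ is $H=H_++H_-$, with
\begin{align}
H_+(\bm\xi)&=\int\big[|\bm\xi'|^2+\xi_2^2-2S^2|\bm\xi|^2+4a(\rr_0\cdot\bm\xi)^2\big]dx,\\
H_-(m)&=\frac14\int\Big[\frac{m'^2}{N_0}+\Big(b+\frac{1-4S^2}{N_0}-\frac{2|\rr_0'|^2}{N_0^2}\Big)m^2\Big]dx .
\end{align}

To treat $H_+$, let $\bm n=(T,S/A)$. Then $\bm n\cdot\rr_0'=0$, $\bm n\cdot\rr_0=1$, $\bm n\cdot\rr_0''=-S^2$ and $|\rr_0'|^2=A^2S^2|\bm n|^2$. Writing $\bm\xi=\zeta\rr_0'+\varphi\bm n$ and integrating by parts, we find
\begin{equation}\label{Hp}
H_+=\int\big[A^2S^2|\bm n|^2\zeta'^2+4S^2\zeta'\varphi+|\bm n|^2\varphi'^2+4a\varphi^2\big]dx .
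\end{equation}
Since $A^2|\bm n|^2\ge S^2$, this is at least $4(a-1)\int\varphi^2$. Hence $H_+\ge0$, and it vanishes only on multiples of the translation mode $\rr_0'$.

To treat $H_-$, define the positive functions
\[
m_*=2\lambda^{-3/2}S^{\lambda+1},\qquad g=\frac1{N_0^2}\Big(1-\frac{\lambda S^2}{(\lambda+2)a}\Big).
\]
By Eq.~\eqref{lam}, the differential operator of $4H_-$ maps $m_*$ to $[b-\lambda(\lambda+2)]gm_*$. Therefore
\begin{equation}\label{Hm}
H_-(m)=\frac14\int\frac{m_*^2}{N_0}\Big[\Big(\frac m{m_*}\Big)'\Big]^2dx+\frac{\lambda(\lambda+2)\,\epsilon}4\int gm^2dx .
\end{equation}
Equations \eqref{Hp} and \eqref{Hm} hold for all $\oR<(1+\gamma)/4$. The mode $q_*=(\bm0,m_*)$ becomes soft at $\epsilon=0$.

Let $\mathcal Z$ be the space of $\chi=(\bm\xi,m)\in H^1(\mathbb R)$ with $\int\bm\xi\cdot\rr_0'=\int gm_*m=0$. The operators of $H_\pm$ have strictly positive essential spectrum, and $H>0$ on $\mathcal Z\setminus\{0\}$. Hence $H(\chi)\ge c\|\chi\|_{H^1}^2$ on $\mathcal Z$, uniformly in $\oR$ by continuity. Moreover,
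\begin{equation}
H(pq_*+\chi)=\beta\epsilon p^2+H(\chi)\quad(\chi\in\mathcal Z),\qquad \beta=\frac{\lambda(\lambda+2)}4\int gm_*^2dx .
\end{equation}

At zero velocity, the deformation $pq_*$ is accompanied to first order by the total phase $p\vartheta_*$. We set
\begin{equation}
\vartheta_*(x)=\int_0^x\frac{ASm_*}{N_0^2}dx,\qquad J=2\vartheta_*(\infty),\qquad \alpha=\frac{J^2}2 .
\end{equation}
The soft mode thus changes the phase step across the wall by $Jp$. At $\epsilon=0$ we have the identities
\[
\vartheta_*'=S^\lambda+\frac1\lambda\Big(\frac{TS^\lambda}{N_0}\Big)',\qquad
gS^{2\lambda+2}=\frac{\lambda(2\lambda+1)}{\lambda+2}S^{2\lambda+2}+\frac{\lambda-1}{\lambda+2}\Big(\frac{TS^{2\lambda+2}}{N_0}\Big)' .
\]
With $I_{n+2}=nI_n/(n+1)$, they give
\begin{equation}\label{ab}
\alpha=\tfrac12I_\lambda^2,\qquad\beta=2I_{2\lambda}\qquad(\epsilon=0).
\end{equation}

\subsection{Quartic energy of the soft mode}

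For $\chi\in\mathcal Z$ we expand
\begin{equation}
F[q_0+pq_*+p^2\chi]=E_0+\beta\epsilon p^2+p^4\Phi(\chi)+O(p^5),\qquad \Phi=H(\chi)+l(\chi)+c_4 .
\end{equation}
The linear form $l$ depends only on the $\rr$ component of $\chi$, because $F$ is even in $m$. Thus $\Phi$ has a unique minimizer $\chi_*\in\mathcal Z$, whose $m$ component vanishes. We put $\Lambda=-\Phi(\chi_*)$. This is continuous in $\oR$, and we call its value at threshold $\Lambda_c$.

We now compute $\Lambda_c$. At $\epsilon=0$ the kernel of $H$ is spanned by $q_0'$ and $q_*$. The form $l$ vanishes on both; for $q_0'$ this follows from the symmetry $(x,r_1)\to(-x,-r_1)$. So we may minimize $\Phi$ over all of $H^1$, and may add terms of order $p^3$ to the deformation. With $h=S^\lambda$ and real $\bm\xi$, consider
\[
U=e^{ip\int_0^xh}\,\big[\rr_0+p^2\bm\xi+ip\,(h/\lambda,0)\big].
\]
This field has $m=pm_*+O(p^3)$ and $\nu_x=O(p^3)$. The second-order part of $\rr$ is $\bm\xi$ plus a fixed function, so it is arbitrary. Inserting $U$ in the energy, we obtain
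\[
\Phi=H_+(\bm\xi)+\int\Big[\frac{4ah^2}{\lambda^2}\rr_0\cdot\bm\xi-4h^2T\xi_1+4\Big(1+\frac1\lambda\Big)h^2AS\xi_2+\Big(\frac1{\lambda^2}+\frac a{\lambda^4}\Big)h^4\Big]dx .
\]
For $\bm\xi=\zeta\rr_0'+\varphi\bm n$, the terms linear in $\zeta$ sum to $-(2/\lambda)\int h^2S^2\zeta'$. We use Eq.~\eqref{Hp} and minimize pointwise over $\zeta'$. The result is
\begin{align}
\Lambda_c=\max_{\varphi\in H^1}\int\Big\{&\frac{\lambda S^2}{|\bm n|^2}\Big(2\varphi-\frac{h^2}\lambda\Big)^2-|\bm n|^2\varphi'^2-\frac\lambda{\lambda-1}\Big(2\varphi+\frac{h^2}{\lambda^2}\Big)^2\nonumber\\
&-4h^2\varphi\Big[\Big(2+\frac1\lambda\Big)S^2-1\Big]-\frac{h^4}{\lambda^2}\Big\}dx,\label{Lam}
\end{align}
where $|\bm n|^2=1+(\lambda-1)S^2$. Taking $\varphi=-h^2/(2\lambda^2)$ and using $|\bm n|^2\le\lambda$ gives
\begin{equation}\label{sub}
\Lambda_c\ge\frac{7\lambda^2+13\lambda+4}{4\lambda^4}\,I_{4\lambda+2}>0 .
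\end{equation}
The transition is therefore subcritical for every $\gamma$, in line with the numerical dispersion relations of Ref.~\cite{SB}.

We next turn the expansion into an estimate for a general slice.

\medskip\noindent\textbf{Lemma 1.} \textit{Suppose that $\Gamma(U)-\Gamma(U_0(\cdot-X_0))$ has $L^2(\mathbb R)$ and $L^\infty(\mathbb R)$ norms at most $\delta$, with $\delta$ small. Then $q(\cdot+X)=q_0+pq_*+\chi$ with $\chi\in\mathcal Z$ and $|X-X_0|+|p|+\|\chi\|_2+\|\chi\|_\infty\le C\delta$. With $R^2=\|\chi\|_{H^1}^2+p^4$ and $\kappa=\|m_*/\sqrt{2N_0}\|_2$,}
\begin{gather}
e=\int\rho\nu_x^2dx+\beta\epsilon p^2-\Lambda p^4+H(\chi-p^2\chi_*)+O(\delta R^2),\label{slice}\\
\big|D-\kappa|p|\big|\le C(\|\chi\|_2+p^2),\qquad \|\nu_x\|_2^2+R^2\le C(e+CD^4).\label{Dp}
\end{gather}
\textit{Furthermore, every slice, close to the wall or not, satisfies $e\ge-CD^4$.}

\medskip\noindent\textit{Proof.} The implicit function theorem determines $X$ from
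\begin{equation}\label{orth}
\int[\rr(x)-\rr_0(x-X)]\cdot\rr_0'(x-X)\,dx=0,
\end{equation}
and $p$ is the projection of $m(\cdot+X)$ on $m_*$ with weight $g$. The integrand of $F$ is quadratic in $q'$, with coefficients smooth in $q$. Hence the terms of order at least three that contain $\chi$ twice or more are $O(\delta\|\chi\|_{H^1}^2)$. Those of size $|p|^3\|\chi\|_{H^1}$ or $|p|^5$ are $O(\delta R^2)$. What remains is $\beta\epsilon p^2+H(\chi)+p^2l(\chi)+c_4p^4$, and completing the square gives Eq.~\eqref{slice}.

The real part of $\Gamma$ is even in $m$, and its imaginary part has Hilbert-Schmidt norm $|m|/\sqrt{2\rho}$. Since $\Gamma(U_0)$ is real,
\[
\|\operatorname{Im}\Gamma(U)\|_2\le D\le\|\Gamma(U)-\Gamma(U_0(\cdot-X))\|_2 .
\]
Both bounds equal $\kappa|p|+O(\|\chi\|_2+p^2)$, which proves the first part of Eq.~\eqref{Dp}. In particular $p^4\le CD^4+C\delta^2\|\chi\|_2^2$. The second part follows from this, Eq.~\eqref{slice} and the coercivity of $H$.

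For the last claim we may assume that $e<0$ and that $D$ is small, because $e\ge-E_0$ always. Then $\|\partial_xU\|_2^2\le E_0$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ shows that the hypothesis of the lemma holds, and Eq.~\eqref{Dp} applies. $\square$

\medskip
Integrating over $y$, we obtain for every field
\begin{equation}\label{GE}
\G(U)\le\E(U)+C\|D\|_4^4 .
\end{equation}
The interpolation argument above also shows that a slice containing a zero of $\psi_1$ or $\psi_2$ has $|e|+D^4\ge c$. Such slices fill a set of measure at most $C\G$. Part (i) of the theorem therefore bounds, for all time, the total size of any holes in the wall.

\subsection{Transverse stiffness of the domain wall}

If $p$ depends on $y$, so does the phase step $Jp$, and a superflow must appear on both sides of the wall. Its least energy is that of a harmonic phase, $\alpha[p]^2$. This stiffness is linear in the transverse wave number $|k|$. It is absent from the expansion in Ref.~\cite{Ga}, where the transverse gradient is dropped from the equation for the total phase. We now prove the corresponding bound for arbitrary fields, which may contain small vortices.

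\medskip\noindent\textbf{Lemma 2.} \textit{For each $\eta\in(0,1)$ there are $\sigma,c_\eta,C_\eta>0$ with the following property. If $\G(U)\le\sigma$, there exist $f\in H^1(\mathbb R^{d-1})$ and a number $0\le\PP\le C\G(U)$ such that}
\begin{gather}
\E(U)\ge(1-\eta)\alpha[f]^2+\beta\epsilon\|f\|_2^2-(\Lambda_++2\eta)\|f\|_4^4+c_\eta\PP,\label{key}\\
[f]^2+\big\|D-\kappa|f|\big\|_2^2+\|D\|_4^4\le C_\eta\PP,\label{aux}
\end{gather}
\textit{where $\Lambda_+=\max(\Lambda,0)$.}

\medskip\noindent\textit{Proof. Step 1: removal of small vortices.} We adapt the regularization by minimization of Ref.~\cite{Ma} and the earlier work cited there. Let $V$ minimize $\E(V)+M\|V-U\|_2^2$ on $U_0+H^1$, with $M$ large and fixed. A minimizer exists because $\mathcal W+C|w|^2\ge0$ makes the functional coercive and weakly lower semicontinuous. We have
\[
\E(V)+M\|V-U\|_2^2\le\E(U),\qquad D_V^4\le8D_U^4+C\|V-U\|_{L^2_x}^2 .
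\]
For large $M$, Eq.~\eqref{GE} then gives
\begin{equation}\label{GV}
\G(V)+\|V-U\|_2^2\le C\G(U).
\end{equation}

The minimizer solves $-\nabla^2V+\partial W/\partial\bar V=M(U-V)$. Both $U$ and $V$ have bounded energy in each tube $\mathbb R\times B$, where $B$ is a ball of fixed radius. They are thus bounded in $H^1$, and so in $L^6$, on balls of fixed radius in $\mathbb R^d$. Elliptic estimates bound $V$ locally in $H^2\subset L^\infty$, and then in $W^{2,6}\subset C^{1,1/2}$, uniformly in space.

On bounded sets $|\partial W/\partial\bar V|^2\le CW$, so the second derivatives of $V$ are bounded in $L^2(\mathbb R\times B)$. Consequently $\|\nabla_yV\|_{L^2_x}$ is bounded in $H^1(B)\subset L^4(B)$, and $D_V$ is bounded in $W^{1,4}(B)\subset C^{1/2}$.

The functions $D_V$ and $\nabla_yV$ are therefore uniformly H\"older continuous, and by Eq.~\eqref{GV} they are small in $L^4$ and $L^2$, respectively. Hence they tend to zero uniformly as $\sigma\to0$. Since $V$ is Lipschitz, all its slices satisfy the hypothesis of Lemma 1, and $|\nabla_yV|\le\delta$, with $\delta\to0$ as $\sigma\to0$.

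From now on $\theta,\phi,\bm\nu,X,p,\chi,R$ refer to $V$. Both components of $V$ are nonzero everywhere, so the phases are globally defined. Differentiating Eq.~\eqref{orth} and the projection that defines $p$ gives
\[
|\nabla X|+|\nabla p|\le C\min\{\delta,\|\nabla_yV\|_{L^2_x}\}.
\]
We put
\[
\PP=\|\nabla_yV\|_2^2+\|\nu_x\|_2^2+\int R^2dy+\|V-U\|_2^2,\qquad \mathcal K=\int\rho|\bm\nu|^2dx\,dy .
\]
Equations \eqref{kin}, \eqref{Dp} and \eqref{GV} give $\mathcal K\le C\PP$ and $\PP\le C\G(U)$.

\textit{Step 2: the phase outside the wall.} With $z=x-X(y)$, define
\[
\vartheta(z,y)=\theta(z+X(y),y)-p(y)\big[\vartheta_*(z)-\tfrac J2\sgn z\big].
\]
This function jumps by $Jp$ at $z=0$. Elsewhere
\begin{align*}
\partial_z\vartheta-\nu_x&=-\frac m\rho(\partial_x\phi-\phi_0')-\Big(\frac m\rho-\frac{pm_*}{N_0}\Big)\phi_0',\\
\nabla_y\vartheta-\bm\nu_y&=-\frac m\rho\nabla_y\phi+\partial_x\theta\,\nabla X-\big[\vartheta_*-\tfrac J2\sgn z\big]\nabla p .
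\end{align*}
We have $|m|\le C\delta$ and $|\nabla_y\phi|\le C|\nabla_yV|$. In $L^2_z$, the functions $\partial_x\phi-\phi_0'$ and $m/\rho-pm_*/N_0$ have norms $O(R)$, and $\partial_x\theta$ has norm $O(\|\nu_x\|_{L^2_x}+R+\delta)$. The functions $\phi_0'$ and $\vartheta_*-\frac J2\sgn z$ are $O(e^{-|z|})$. It follows that
\[
\int_{z\ne0}|\partial_z\vartheta|^2\le C\PP,\qquad
\int_{|z|>\ell}|\nabla\vartheta-\bm\nu|^2\le C(\delta+e^{-\ell})^2\PP\qquad(\ell\ge1).
\]

Set $\Xi(z,y)=\vartheta(z,y)-\vartheta(-z,y)$ for $z>0$. The first estimate gives $\|\Xi(\ell)-Jp\|_2^2\le C\ell\PP$. After a Fourier transform in $y$, we use
\[
\int_\ell^\infty\big(|\partial_z\hat\Xi|^2+k^2|\hat\Xi|^2\big)dz\ge|k|\,|\hat\Xi(\ell)|^2 .
\]
Since $\rho=1+O(\delta+e^{-\ell})$ for $|z|>\ell$, the second estimate gives
\[
\tfrac12[\Xi(\ell)]^2\le\int_{|z|>\ell}|\nabla\vartheta|^2\le\mathcal K+C(\delta+e^{-\ell})\PP .
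\]
Let $f$ be the part of $p$ with wave numbers $|k|\le k_0$, where $k_0\ell\le1$. The corresponding part of $\Xi(\ell)-Jp$ has squared seminorm at most $Ck_0\ell\PP$. Thus
\begin{equation}\label{stiff}
\alpha[f]^2\le\mathcal K+C\big(\delta+e^{-\ell}+\sqrt{k_0\ell}\big)\PP .
\end{equation}

\textit{Step 3: the energy.} We have $\|\nabla_yV\|_2^2+\int\rho\nu_x^2\ge\mathcal K$ and $H(\chi-p^2\chi_*)+\eta p^4\ge c\eta R^2$. Integrating Eq.~\eqref{slice} and using $\E(U)\ge\E(V)+\|V-U\|_2^2$, we get
\[
\E(U)\ge(1-\eta)\mathcal K+\beta\epsilon\|p\|_2^2-(\Lambda_++\eta)\|p\|_4^4+(c\eta-C\delta)\PP .
\]
Choose first $\ell$ large, then $k_0$ small, then $\sigma$ small, so that the term $c\eta\PP/2$ absorbs both $C\delta\PP$ and the error in Eq.~\eqref{stiff}. The short waves obey $\|p-f\|_{H^1}^2\le C_\eta\|\nabla p\|_2^2\le C_\eta\PP$. By the Sobolev inequality,
\[
(\Lambda_++\eta)\|p\|_4^4\le(\Lambda_++2\eta)\|f\|_4^4+C_\eta\PP^2 .
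\]
The last term is absorbed by reducing $\sigma$ again. As $\|p\|_2\ge\|f\|_2$, this proves Eq.~\eqref{key}. Equation \eqref{aux} follows from Eqs.~\eqref{stiff} and \eqref{Dp}, the bound on $p-f$, and $|D_U-D_V|\le\min\{1,C\|U-V\|_{L^2_x}\}$. $\square$

\section{Nonlinear dynamics and disintegration barrier}\label{dyn}

\subsection{Domain wall in three dimensions}

The wall is now a plane, on which the critical Sobolev inequality $\|f\|_4\le C[f]$ holds. Take $\eta=1/2$ in Lemma 2. By Eq.~\eqref{aux}, $\|f\|_4^4\le C\PP^2\le C\sigma\PP$. For small $\sigma$, Eq.~\eqref{key} therefore yields
\begin{equation}\label{pos}
\E\ge\beta\epsilon\|f\|_2^2+c\PP .
\end{equation}
Together with Eqs.~\eqref{aux} and \eqref{GE}, this gives
\begin{equation}\label{NE}
\mathcal N(U)\le C\E(U)\qquad\text{whenever }\G(U)\le\sigma .
\end{equation}
Neither $\sigma$ nor $C$ degenerates as $\epsilon\to0$.

The energy is nonnegative on $\{\G\le\sigma\}$, and is at least $\sigma/C$ on $\{\G=\sigma\}$. A solution that starts with $\G<\sigma$ and $\E<\sigma/C$ can never reach $\G=\sigma$, so Eq.~\eqref{NE} holds for all time. This proves part (i) for $d=3$.

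Every path from $U_0$ to negative energy must cross $\{\G=\sigma\}$, so $B_3\ge\sigma/C$. The straight path to the field with a hole, constructed in Sec.~\ref{form}, gives $B_3\le C$.

\subsection{Domain wall in two dimensions}

The wall is now a line, and $[f]$ alone does not control $\|f\|_4$. We use Eq.~\eqref{GN} instead. Define
\[
M_\eta=\frac{(1-\eta)\alpha\|Q\|_2^2}{2(\Lambda_++2\eta)},\qquad
\mathcal O=\big\{\G\le\sigma,\ \|D\|_2^2\le(1-\eta)\kappa^2M_\eta\big\}.
\]
For small $\sigma$, Eq.~\eqref{aux} implies $\|f\|_2^2\le M_\eta$ on $\mathcal O$. Then the first term of Eq.~\eqref{key} dominates the quartic term. So Eq.~\eqref{pos} and the bound $\mathcal N\le C\E$ hold on $\mathcal O$, with constants depending on $\eta$. For $\epsilon>0$ we also get
\[
\|D\|_2\le\kappa\|f\|_2+C_\eta\sqrt\PP\le\Big(\frac\kappa{\sqrt{\beta\epsilon}}+C_\eta\Big)\sqrt\E .
\]
On the boundary of $\mathcal O$, therefore,
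\begin{equation}\label{low}
\E\ge\min\Big\{\frac\sigma{C_\eta},\ \frac{(1-\eta)M_\eta\,\beta\epsilon}{(1+C_\eta\sqrt\epsilon)^2}\Big\}.
\end{equation}
With $\eta=1/2$, the continuity argument used in 3D proves part (i) for $d=2$, and $B_2\ge c\epsilon$. Letting first $\epsilon\to0$ and then $\eta\to0$ gives
\begin{equation}\label{liminf}
\liminf_{\epsilon\downarrow0}\frac{B_2}\epsilon\ge\frac{\alpha\beta\|Q\|_2^2}{2\Lambda_c},
\end{equation}
with $\alpha$ and $\beta$ evaluated at threshold.

We now construct a path that attains this value. Take a real $f$ with $\hat f\in C_c^\infty(\mathbb R\setminus\{0\})$, and set $p(y)=\tau\sqrt s\,f(sy)$. Here $s$ is small and the path parameter $\tau$ runs over a fixed interval $[0,\tau_1]$. Define
\[
q=q_0+pq_*+p^2\chi_*,\qquad
\theta=p\big[\vartheta_*-\tfrac J2\sgn x\big]+\theta_h,\qquad
\theta_h=\tfrac J2\sgn x\;e^{-|x||\partial_y|}p .
\]
The two jumps at $x=0$ cancel, and these fields form a continuous path in $U_0+H^1$. The harmonic part has $\|\nabla\theta_h\|_2^2=\alpha[p]^2$, the integral being taken over $x\ne0$.

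The errors are small. First, $\|\bm\nu-\nabla\theta_h\|_2^2\le C(\|p\|_6^6+\|p'\|_2^2)=O(s^2)$ and $\|\partial_yq\|_2^2=O(s^2)$. Second, $\rho-1=O(e^{-|x|}+s)$ and $\sup_x\|\nabla\theta_h\|^2_{L^2_y}=O(s^2)$, so replacing $\rho$ by $1$ in $\int\rho|\nabla\theta_h|^2$ costs $O(s^2)$. Third, the remainder in the expansion of $F$ integrates to $O(\|p\|_5^5)=O(s^{3/2})$. Hence
\begin{equation}\label{trial}
\E=\tau^2\big(s\alpha[f]^2+\epsilon\beta\|f\|_2^2\big)-s\Lambda\tau^4\|f\|_4^4+O(s^{3/2}).
\end{equation}

Take $s=\epsilon$. Because $\Lambda_c>0$, the path ends at negative energy if $\tau_1$ is large and $\epsilon$ is small. Maximizing over $\tau$ gives
\[
\limsup_{\epsilon\downarrow0}\frac{B_2}\epsilon\le\frac{(\alpha[f]^2+\beta\|f\|_2^2)^2}{4\Lambda_c\|f\|_4^4}.
\]
The allowed $f$ are dense in $H^{1/2}$. As $f\to Q(\beta y/\alpha)$, the right-hand side tends to the value in Eq.~\eqref{liminf}. With Eq.~\eqref{ab}, this proves Eq.~\eqref{slope}. At $\epsilon=0$, letting $s\to0$ in Eq.~\eqref{trial} gives $B_2=0$. This completes part (ii).

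\subsection{Domain wall above the critical frequency}\label{unst}

Let $\epsilon<0$ and write $w=w_1+iw_2$ with real vectors $w_{1,2}$. The linearization of Eq.~\eqref{GP} is $\dot w_1=L_-w_2$, $\dot w_2=-L_+w_1$. It conserves
\[
\mathcal H=\langle L_+w_1,w_1\rangle+\langle L_-w_2,w_2\rangle,
\]
the quadratic part of $\E$. Let $\rr_\perp=(-AS,T)$. In terms of the linearized phase and magnetization, $w_2=\theta\rr_0-m\rr_\perp/(2N_0)$, and
\begin{align}
\langle L_+w_1,w_1\rangle&=\|\nabla_yw_1\|_2^2+\int H_+(w_1)\,dy,\nonumber\\
\langle L_-w_2,w_2\rangle&=\|\nabla_yw_2\|_2^2+\int H_-(m)\,dy+\int N_0\Big(\partial_x\theta-\frac{ASm}{N_0^2}\Big)^2dx\,dy .\label{Lm}
\end{align}
Thus $L_+\ge0$, with trivial kernel. Take $m=m_*$ and $\theta=\vartheta_*$, cut $\theta$ off slowly at large $|x|$, and multiply both by a slowly varying function of $y$. By Eq.~\eqref{Hm}, this makes the form \eqref{Lm} negative. Hence $B_d=0$.

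We first show exponential growth, by a convexity argument as in the energy principle of plasma physics \cite{LMP}. The range of $L_+$ on $H^\infty$ is dense in $H^1$, so there is a smooth $\xi_0$ with $\langle L_-L_+\xi_0,L_+\xi_0\rangle<0$. Take $w_1(0)=s\xi_0$ and $w_2(0)=-L_+\xi_0$, with $s>0$ chosen so that $\mathcal H=0$. Put $\xi=\xi_0+\int_0^tw_1dt$ and $Y=\langle L_+\xi,\xi\rangle$. Then $w_2=-L_+\xi$, and
\[
\dot Y=2\langle L_+\xi,w_1\rangle,\qquad\ddot Y=4\langle L_+w_1,w_1\rangle .
\]
The Cauchy-Schwarz inequality gives $Y\ddot Y\ge\dot Y^2$, so $Y\ge Y(0)e^{2st}$. The linear time-one map $\mathcal M$ on $H^1$ therefore has spectral radius $\mu>1$.

To pass to the nonlinear equation we follow Refs.~\cite{He,ShS}. By the Strichartz estimates, the nonlinear time-one map is $\mathcal Mw+O(\|w\|_{H^1}^2)$ for small $w$. A point of the spectrum of modulus $\mu$ is an approximate eigenvalue. For each $n$, take the real part of a sufficiently accurate approximate eigenvector with a suitable phase. After scaling, this gives $Z_j=\mathcal M^jZ_0$ with
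\[
\|Z_j\|_{H^1}\le2\mu^{j-n}\quad(0\le j\le n),\qquad\|Z_n\|_{H^1}\ge\tfrac12 .
\]
Solve Eq.~\eqref{GP} with $w(0)=\varkappa Z_0$, where $\varkappa$ is small and independent of $n$. Since $\|\mathcal M^j\|\le C\mu^{3j/2}$, the discrete Duhamel formula and induction on $j$ give
\begin{equation}\label{duh}
\|w(j)-\varkappa Z_j\|_{H^1}\le C\varkappa^2\mu^{2(j-n)}\qquad(0\le j\le n).
\end{equation}

It remains to show that this growth is not merely a drift of position or phase. Let $m_n$ be the linearized magnetization of $Z_n$, and put $\Delta^2=|\mathcal H(Z_n)|+\|m_n\|_2^2$. By Eqs.~\eqref{Hm} and \eqref{Lm}, the form of $L_-$ becomes nonnegative after adding $C\|m\|_2^2$. The Cauchy-Schwarz inequality for this form and for that of $L_+$ shows that the linearized vector field at $Z_n$ has $H^{-1}$ norm at most $C\Delta$.

The linear flow is bounded on $H^{-1}$ over bounded times. Hence $\|Z_n-Z_{n-j}\|_{H^{-1}}\le C_j\Delta$, and
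\[
\tfrac14\le\|Z_n\|_{H^1}^2\le\mathcal H(Z_n)+C\|Z_n\|_2^2\le\Delta^2+C\|Z_n\|_{H^{-1}}\le\Delta^2+CC_j\Delta+C\mu^{-j}.
\]
Fixing $j$ large gives $\Delta\ge c$. But $\mathcal H(Z_n)=\mathcal H(Z_0)=O(\mu^{-2n})$, so $\|m_n\|_2\ge c/2$ for large $n$.

Now let $G(y)=\|\operatorname{Im}\Gamma(U)\|_{L^2_x}$ at time $n$. Equation \eqref{duh} and the Sobolev inequality give $\|G\|_2\ge c\varkappa-C\varkappa^2$ and $\|G\|_4\le C\varkappa$. Since $D\ge\min(1,G)\ge G-G^2$, we have $\|D\|_2\ge c\varkappa/2$ for a fixed small $\varkappa$. The initial perturbation has norm at most $2\varkappa\mu^{-n}$, which tends to zero as $n\to\infty$. This proves part (iii).

\section{Conclusion}\label{concl}

We have proved that the planar domain wall of relative phase is stable for all time below $\omega_c$ and nonlinearly unstable above it, in 2D and 3D and for all $-1<\gamma<1$. Near threshold its energy is governed by
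\[
\int\big[\alpha\,p|\nabla_y|p+\beta\epsilon p^2-\Lambda_cp^4\big]dy ,
\]
where the nonlocal term comes from the superflow outside the wall and $\Lambda_c>0$. On a line, spreading a deformation at fixed $\|p\|_2$ lowers its energy, and the barrier closes according to Eq.~\eqref{slope}. On a plane, the first and last terms are invariant under the same rescaling, so a finite barrier survives up to $\omega_c$.

The theorem concerns an infinite wall at rest in a uniform system. It does not decide the dynamical stability of the 2D wall exactly at $\omega_c$, where the barrier is zero. It also does not follow the unstable wall up to the formation of the vortex molecules seen in the simulations of Refs.~\cite{IK,Ga}.

\end{document}
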